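\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\BKS}{\operatorname{BKS}}
\newcommand{\Bcc}{\mathcal{B}_{\operatorname{cc}}}
\newcommand{\cBcc}{\check{\mathcal{B}}_{\operatorname{cc}}}

\begin{document}

\title{Magnetic translations and the mirror theorem for brane quantization}
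\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan--Leung--Li--Suen--Yau proved that twisted Toeplitz operators identify the endomorphism algebra of a semi-affine, space-filling coisotropic A-brane with that of its SYZ mirror B-brane. Their argument uses a normal form of the brane, theta functions and a family Weil--Brezin transform.

In this paper, we give a short proof of the same theorem, as an isomorphism of sheaves of differential graded algebras, which needs none of these tools. The twisted Toeplitz operator of a Fourier mode is the mode itself composed with a parallel transport along the torus fibers. Compatibility with products, Dolbeault operators and changes of polarization can then be read off from the curvature of one line bundle, and bijectivity amounts to regrouping a Fourier series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}
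\quad\par

The A-model of a symplectic manifold $X$ can have boundary conditions which are not Lagrangian, the \emph{coisotropic A-branes} of Kapustin--Orlov \cite{KO}. A space-filling brane $\Bcc=(X,L,\nabla^L)$ makes $X$ holomorphic symplectic, and its endomorphisms are expected to quantize the holomorphic functions on $X$. This was studied for tori by Aldi--Zaslow \cite{AZ} and Kapustin \cite{Kap}, and it underlies the brane quantization of Gukov--Witten \cite{GW}.

Chan--Leung--Li--Suen--Yau \cite{CLLSY} matched this expectation with SYZ mirror symmetry \cite{SYZ}. They work with dual torus fibrations $X\to B\leftarrow\check X$ and a brane which is semi-affine \cite{CLZ} and has non-degenerate curvature on the fibers. At level $k$, they define $\Hom_A(\Bcc^{(k)},\Bcc^{(k)})$ as the Dolbeault cohomology of $X$ with a Moyal-type product $\star_{k^{-1}}$. The mirror brane $\cBcc^{(k)}$ is a bundle $\check E^{(k)}$ on $\check X$ obtained by quantizing the fibers of $X$, and twisted Toeplitz operators define a \emph{mirror transform} $\Phi^{(k)}$. These definitions are recalled in Section \ref{sec:prelim}. Our purpose is to give a simpler proof of their main result \cite[Theorems 1.1, 1.3 and 5.1]{CLLSY}.

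\begin{theorem}[= Theorem \ref{thm:main}]
Under Assumption \ref{setup}, for every $k\in\Z_{>0}$ the maps
\[
\Phi^{(k)}_U:\big(\Omega^{0,*}(X_U),\star_{k^{-1}},\dbar\big)\to\big(\Omega^{0,*}(\check X_U,\End\check E^{(k)}),\circ,\dbar\big),\qquad U\subset B\text{ open},
\]
form an isomorphism of sheaves of differential graded algebras. Hence, as graded algebras,
\[
\Hom_A(\Bcc^{(k)},\Bcc^{(k)})\cong\Hom_B(\cBcc^{(k)},\cBcc^{(k)}).
\]
\end{theorem}

The proof in \cite{CLLSY} first puts the brane in a normal form. It then uses theta functions and a Weil--Brezin transform to model sections of $\check E^{(k)}$ by Schwartz functions, and computes the connection and the Toeplitz operators by Gaussian integrals. Convergence and surjectivity come from an analysis of operators on Schwartz space. The closest later work we know of is that of Suen--Yau \cite{SY} on $A_n$-resolutions. For their explicit model in complex dimension two, they construct the isomorphism directly on generators of quantum tori and compare it with the Toeplitz construction afterwards.

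\subsection{Magnetic translations and the mirror isomorphism}
\quad\par

Local sections of $\check E^{(k)}$ are the fiberwise holomorphic sections of a line bundle $\mathbf L$ on $X\times_B\check X$. Multiplication by $e_m=e^{2\pi i\,m\cdot y}$ does not preserve them, and neither does parallel transport $P_v$ along a constant fiber direction $v$. For exactly one vector $v=v_m$ the two defects cancel. We show that the resulting \emph{magnetic translation} is the twisted Toeplitz operator:
\begin{equation}\label{eq:idea}
\Phi^{(k)}(e_m)=W_m:=e_mP_{v_m}.
\end{equation}
Each part of the theorem follows quickly from this formula.
\begin{itemize}
\item The operator $W_m$ involves no polarization, so the local transforms glue.
\item Parallel transports compose up to a curvature phase, which produces the phase in $\star_{k^{-1}}$.
\item The $(0,1)$-vector fields of $X$ and $\check X$ have common lifts to $X\times_B\check X$, and the curvature of $\mathbf L$ pairs these trivially with fiber directions. So $P_v$ commutes with $\dbar$.
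\item Finitely many $W_m$ form a frame of $\End\check E^{(k)}$, and the others are their multiples by Fourier modes of the dual torus. This gives convergence and bijectivity together.
\end{itemize}

On a single torus the ingredients are classical. Magnetic translations go back to Zak \cite{Zak}, and appear as the theta group in Mumford's work \cite{Mum}. That a projected plane wave is a Gaussian multiple of one is familiar from the quantum Hall effect \cite{GMP}. For abelian varieties, the corresponding formula and its relation to the Moyal product are due to Andersen \cite{And}; see Baier--Mour\~ao--Nunes \cite{BMN} for changes of polarization. The regrouping of Fourier series is the usual way to view a rational quantum torus as a matrix bundle (cf.\ \cite{HS}). We also use the integration by parts behind Tuynman's lemma \cite{Tuy}, and our lifts of vector fields are in the spirit of Cavalcanti--Gualtieri's T-duality \cite{CG}. What we add is the use of \eqref{eq:idea} on all of $X\times_B\check X$, where it also controls the Dolbeault operator and the dependence on the base, so that no section of $\check E^{(k)}$ has to be written down.

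From \cite{CLLSY} we take only definitions. Apart from elementary Fourier analysis and Dolbeault's theorem, we quote two standard facts, stated in Subsection \ref{sub:brane}.

\subsection{Organization of the paper}
\quad\par

Section \ref{sec:prelim} defines the objects in the theorem. Section \ref{sec:magnetic} introduces magnetic translations and relates them to Toeplitz operators. Section \ref{sec:brane} uses them to describe the mirror B-brane, and Section \ref{sec:mirror} proves the theorem.

\subsection{Setup and notations}
\quad\par

We fix $k\in\Z_{>0}$, drop it from the notation, and write $i=\sqrt{-1}$. Let $B$ be an integral affine manifold of dimension $2n$, and put $X=T^*B/T^*_\Z B$ and $\check X=TB/T_\Z B$.
\begin{itemize}
\item $X_U$ and $\check X_U$ are the preimages of $U\subset B$, and $X_x$ is the fiber of $X$ over $x$.
\item A \emph{chart} is a connected open set $U\subset B$ with integral affine coordinates $x$. It gives coordinates $(x,y)$ on $X_U$ and $(x,\check y)$ on $\check X_U$, with $y,\check y\in\R^{2n}/\Z^{2n}$.
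\item $X$ has the symplectic form $\omega=\sum_j dx_j\wedge dy^j$, and $\check X$ has the complex coordinates $\check z_j=x_j+\frac ik\check y_j$.
\item A vector $v\in\CC^{2n}$ is identified with the vertical vector field $\sum_jv^j\partial/\partial y^j$.
\item For $m\in\Z^{2n}$ we put $e_m=e^{2\pi i\,m\cdot y}$. A \emph{mode of weight $m$} is a function $\phi(x)e_m$ with $\phi\in\mathcal C^\infty(U)$.
\end{itemize}
Let $(L,\nabla^L)$ be a Hermitian line bundle on $X$ with a unitary connection of curvature $-2\pi iF$. The standing hypothesis is the one used in \cite{CLLSY}; see Remark \ref{rem:hyp}.

\begin{assumption}\label{setup}
The triple $\Bcc=(X,L,\nabla^L)$ is a coisotropic A-brane: $\Omega_X=F+i\omega$ is holomorphic symplectic for a complex structure $I$ on $X$. It is semi-affine: in each chart the coefficients of $F$ do not depend on $y$, and $F(v,w)=v\cdot Hw$ for vertical $v,w$, with $H$ a skew-symmetric integer matrix. Finally, $\det H\neq0$.
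\end{assumption}

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the two algebras and the map between them. We work over a chart $U$. A change of chart has the form $(x,y,\check y)\mapsto(Ax+x_0,(A^T)^{-1}y,A\check y)$ with $A\in\operatorname{GL}(2n,\Z)$, and the constructions below are invariant under such changes.

\subsection{The deformed Dolbeault algebra}\label{sub:A}
\quad\par

Let $\mathcal S(U)$ be the Fr\'echet space of families $(\phi_m)_{m\in\Z^{2n}}$ in $\mathcal C^\infty(U)$ for which the seminorms
\[
\sup_{m}\,\sup_{x\in K}\,(1+|m|)^N|\partial^\mu\phi_m(x)|
\]
are finite for all compact $K\subset U$, all $N$ and all multi-indices $\mu$. Fourier expansion $f=\sum_m\widehat f_m(x)e_m$ is a topological isomorphism $\mathcal C^\infty(X_U)\cong\mathcal S(U)$, and likewise for $\check X_U$. In particular, modes span a dense subspace. The product $\star=\star_{k^{-1}}$ is
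\begin{equation}\label{eq:star}
f\star f'=\sum_{m,m'}e^{-\frac{\pi i}{k}m\cdot H^{-1}m'}\,\widehat f_m\,\widehat{f'}_{m'}\,e_{m+m'}.
\end{equation}
It is jointly continuous, since the phases have modulus one and $1+|m+m'|\le(1+|m|)(1+|m'|)$.

The bundle $T^{0,1}X=\ker\Omega_X$ has rank $2n$. It contains no nonzero vertical vector, because $\det H\ne0$. So there is a unique $(0,1)$-frame of the form
\[
Z_j=\frac{\partial}{\partial x_j}+b_j,\qquad 1\le j\le 2n,
\]
with $b_j$ vertical. By uniqueness, $b_j=b_j(x)\in\CC^{2n}$ does not depend on $y$. The dual coframe is $\theta_j=\dbar x_j$. On $\check X_U$ we similarly have the $(0,1)$-frame $\check Z_j=\partial/\partial x_j+ik\,\partial/\partial\check y_j$, with dual coframe $\check\theta_j=\dbar x_j=\frac12d\bar{\check z}_j$.

Write $\theta_S$ and $\check\theta_S$ for the wedge products indexed by $S\subset\{1,\dots,2n\}$. The product is extended to forms by $f\theta_S\star f'\theta_{S'}=(f\star f')\,\theta_S\wedge\theta_{S'}$. Since $\dbar\theta_j=0$,
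\begin{equation}\label{eq:dbarA}
\dbar(f\theta_S)=\sum_j(Z_jf)\,\theta_j\wedge\theta_S.
\end{equation}
The holomorphic coordinates $z^j$ of \cite{CLLSY} have real part $x_j$, so the coframe $d\bar z^j$ used there is $2\theta_j$.

\begin{remark}\label{rem:hyp}
In \cite[Definition 2.4]{CLLSY} the semi-affine condition is spelled out only for the restrictions $F|_{X_x}$. However, the objects in the theorem are defined there in the local models of \cite[Subsection 3.1]{CLLSY}, in which all coefficients of $F$ are independent of $y$. We lose nothing by making this explicit, because the conclusion of the theorem forces it. Indeed, allow $b_j$ to depend on $y$, and let $\beta$ be its $q$-th Fourier coefficient at a point of $U$. The Leibniz rule for $Z_j(e_m\star e_m)$ gives
\[
(\beta\cdot m)\left(1-\cos\left(\tfrac\pi k\,q\cdot H^{-1}m\right)\right)=0.
\]
If this holds for all $m$ and $k$, then $\beta=0$ or $q=0$. Thus $I$, and with it $F$, is independent of $y$.
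\end{remark}

\subsection{The mirror B-brane}\label{sub:brane}
\quad\par

Let $M=X_U\times_U\check X_U$. Sections of the Poincar\'e bundle $\mathcal P\to M$ are functions $s(x,y,\check y)$ which are periodic in $y$ and satisfy $s(x,y,\check y+m)=e_m\,s(x,y,\check y)$. Its connection is $d-2\pi i\,\check y\cdot dy$. Let $(\mathbf L,\nabla)$ be the tensor product of $\mathcal P$ with the pullback of $L^{\otimes k}$. Its curvature is $-2\pi i\cF$, where
\begin{equation}\label{eq:curv}
\cF=kF+\sum_jd\check y_j\wedge dy^j=k\,\Omega_X-ik\sum_jd\check z_j\wedge dy^j.
\end{equation}
Thus, for commuting complex vector fields $Y,Y'$ on $M$,
\begin{equation}\label{eq:comm}
[\nabla_Y,\nabla_{Y'}]=-2\pi i\,\cF(Y,Y').
\end{equation}

A \emph{polarization} is a linear complex structure $J$ on the space $\R^{2n}$ of vertical vectors such that $g(v,w)=F(v,Jw)$ is an inner product. We write $|\cdot|_J$ for the induced norms on vectors and covectors. Each fiber of $M\to\check X_U$ becomes a complex torus on which $\mathbf L$ is a positive holomorphic line bundle. We use the following standard facts.
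\begin{enumerate}
\item[(F1)] A positive line bundle on a complex torus, whose first Chern class is given by the skew-symmetric integer matrix $N$, has a space of holomorphic sections of dimension $\sqrt{\det N}$ \cite[Section 3.2]{BL}.
\item[(F2)] If a smooth family of formally self-adjoint, strongly elliptic operators on a compact manifold has kernels of constant dimension, then the kernels form a smooth vector bundle, and the orthogonal projections onto them preserve smooth families of sections \cite{KS}.
\end{enumerate}
Apply (F2) to the fiberwise Dolbeault Laplacians. The spaces of holomorphic sections on the fibers form a vector bundle $\check E_J\to\check X_U$ of rank $\sqrt{\det(kH)}$, with
\[
\Gamma(\check X_U,\check E_J)=\{s\in\Gamma(M,\mathbf L):\nabla_vs=0\text{ for all }v\in\CC^{2n}\text{ of $J$-type }(0,1)\}.
\]
Let $\Pi_J$ be the fiberwise $L^2$-projection of $\Gamma(M,\mathbf L)$ onto this space. The formal adjoint of $\nabla_v$ on a fiber is $-\nabla_{\bar v}$, so
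\begin{equation}\label{eq:kill}
\nabla_v\Pi_J=0\quad\text{for $v$ of $J$-type }(0,1),\qquad\Pi_J\nabla_v=0\quad\text{for $v$ of $J$-type }(1,0).
\end{equation}

The connection on $\check E_J$ is $\check\nabla_\xi=\Pi_J\nabla_\xi$, where a vector field $\xi$ on $\check X_U$ is lifted to $M$ with no $\partial/\partial y$-component. Its $(0,1)$-part is the Dolbeault operator. For a section $\Psi$ of $\End\check E_J$ this gives
\begin{equation}\label{eq:dbarB}
\dbar(\Psi\,\check\theta_S)=\sum_j[\check\nabla_{\check Z_j},\Psi]\;\check\theta_j\wedge\check\theta_S.
\end{equation}

In \cite{CLLSY}, $\mathbf L$ is also tensored with a half-form bundle. That bundle has a parallel frame, and its only effect is to multiply the $L^2$-pairings by nonzero constants. The transition maps of the mirror B-brane $\check E$ are therefore, by their definition in \cite[Subsection 4.3]{CLLSY}, locally constant nonzero multiples of the Blattner--Kostant--Sternberg maps
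\[
\BKS_{J,J'}:=\Pi_J|_{\check E_{J'}}:\check E_{J'}\to\check E_J.
\]
The theorem concerns only $\End\check E$, where these constants cancel: it is the bundle glued from the $\End\check E_J$ by conjugation with $\BKS_{J,J'}$. We will check along the way that this gluing is well defined.

\subsection{Twisted Toeplitz operators}
\quad\par

The Toeplitz operator of $f\in\mathcal C^\infty(X_U)$ is the endomorphism $s\mapsto\Pi_J(fs)$ of $\check E_J$. The twist uses the fiberwise Laplacian
\[
\Delta_J=-\frac1{8\pi}\sum_{j,l}g^{jl}\frac{\partial^2}{\partial y^j\partial y^l},\qquad\Delta_Je_m=\frac\pi2|m|_J^2\,e_m.
\]
In complex coordinates $w$ with $F|_{X_x}=\frac i2dw\wedge(\operatorname{Im}\Omega)^{-1}d\bar w$, where $\Omega$ lies in the Siegel upper half space, this is the operator $-\frac1{2\pi}\partial_w\cdot(\operatorname{Im}\Omega)\partial_{\bar w}$ of \cite[Subsection 5.1]{CLLSY}.

\begin{definition}\label{def:Phi}
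For a finite sum of modes $f$, the \emph{twisted Toeplitz operator} is
\[
\Phi_J(f)s=\Pi_J\big((e^{\Delta_J/k}f)\,s\big),\qquad s\in\Gamma(\check X_U,\check E_J).
\]
The \emph{local mirror transform} is the extension to $\mathcal C^\infty(X_U)$ for which $f\mapsto\Phi_J(f)s$ is continuous for each $s$. It acts on forms by $\Phi_J(f\theta_S)=\Phi_J(f)\check\theta_S$.
\end{definition}

By density there is at most one such extension. Its existence is part of Proposition \ref{prop:bij}.

\section{Magnetic translations}\label{sec:magnetic}

In this section, we prove \eqref{eq:idea}. We continue to work over a chart $U$. All operators act on $\Gamma(M,\mathbf L)$, and derivatives in a parameter $t$ are taken after applying them to a smooth section.

\subsection{Parallel transport along the fibers}
\quad\par

For $v\in\R^{2n}$, let $(P_vs)(x,y,\check y)$ be the parallel transport of $s(x,y+v,\check y)$ back along the segment $t\mapsto(x,y+tv,\check y)$, $0\le t\le1$. The operator $P_v$ acts unitarily on the sections over each fiber of $M\to\check X_U$. Moreover $t\mapsto P_{tv}$ is a one-parameter group, and
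\[
\tfrac{d}{dt}P_{tv}=\nabla_vP_{tv}=P_{tv}\nabla_v,\qquad P_v\,e_m=e^{2\pi i\,m\cdot v}e_mP_v.
\]

\begin{lemma}\label{lem:P}
Let $v,w\in\R^{2n}$.
\begin{enumerate}
\item If $Y$ is a complex vector field on $M$ such that $[Y,v]=0$ and $\cF(Y,v)$ is constant, then $[\nabla_Y,P_v]=-2\pi i\,\cF(Y,v)P_v$.
\item $P_vP_w=e^{-\pi i\cF(v,w)}P_{v+w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $\frac d{dt}(P_{-tv}\nabla_YP_{tv})=P_{-tv}[\nabla_Y,\nabla_v]P_{tv}=-2\pi i\,\cF(Y,v)$. Integrating over $[0,1]$ gives (1). By (1), the operator $Q(t)=P_{tv}P_{tw}$ satisfies $Q'=(\nabla_{v+w}-2\pi it\,\cF(v,w))Q$. Hence $e^{\pi it^2\cF(v,w)}P_{-t(v+w)}Q(t)$ is independent of $t$, which gives (2).
\end{proof}

For $m\in\Z^{2n}$, put $v_m=(kH)^{-1}m$, so that $\cF(w,v_m)=m\cdot w$ for all $w\in\CC^{2n}$. The \emph{magnetic translation} of weight $m$ is the fiberwise unitary operator
\[
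W_m=e_mP_{v_m}.
\]

\begin{proposition}\label{prop:W}
The magnetic translations have the following properties.
\begin{enumerate}
\item $W_m$ commutes with $\nabla_w$ for all $w\in\CC^{2n}$, and with $\Pi_J$ for all $J$. In particular, it restricts to a smooth unitary section of $\End\check E_J$.
\item $W_mW_{m'}=e^{-\frac{\pi i}km\cdot H^{-1}m'}W_{m+m'}$.
\item There are smooth functions $c_1,\dots,c_{2n}:U\to\operatorname{U}(1)$ and signs $\varepsilon_{a,\lambda}=\pm1$ such that
\[
W_{a+kH\lambda}=\varepsilon_{a,\lambda}\,c(x)^\lambda\,e^{-2\pi i\,\lambda\cdot\check y}\,W_a\qquad\text{for all }a,\lambda\in\Z^{2n},
\]
where $c^\lambda=\prod_jc_j^{\lambda_j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $[\nabla_w,e_m]=2\pi i(m\cdot w)e_m$, while $[\nabla_w,P_{v_m}]=-2\pi i(m\cdot w)P_{v_m}$ by Lemma \ref{lem:P}(1). So $[\nabla_w,W_m]=0$, and $W_m$ preserves each fiber of $\check E_J$. A unitary operator which preserves a finite-dimensional subspace commutes with the projection onto it.

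(2) Moving $e_{m'}$ to the left of $P_{v_m}$ contributes $e^{2\pi i\,m'\cdot v_m}$, and Lemma \ref{lem:P}(2) contributes $e^{-\pi i\,m'\cdot v_m}$. Finally $m'\cdot v_m=-\frac1km\cdot H^{-1}m'$.

(3) Suppose first that $m$ is the $j$-th column of $kH$. Then $v_m$ is the $j$-th standard basis vector, so the segments defining $P_{v_m}$ are closed loops. Hence $W_m$ is multiplication by a smooth function $h:M\to\operatorname U(1)$. By (1), $h$ does not depend on $y$. Lemma \ref{lem:P}(1) with $Y=\partial/\partial\check y_l$ gives $\partial h/\partial\check y_l=-2\pi i\,\delta_{jl}h$. Thus $h=c_j(x)e^{-2\pi i\check y_j}$. The general case follows from (2), since $W_{-m}=W_m^{-1}$ and the phase in (2) is $\pm1$ whenever $m\in kH\Z^{2n}$.
\end{proof}

\subsection{Toeplitz operators of Fourier modes}
\quad\par

We allow two polarizations in the next statement, as this will also show that the BKS maps are invertible.

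\begin{proposition}\label{prop:gauss}
For polarizations $J,J'$ and $m\in\Z^{2n}$, there is a constant $\gamma$ such that
\[
\Pi_J\,e_m\,\Pi_{J'}=\gamma\,W_m\Pi_J\Pi_{J'}.
\]
If $J=J'$, then $\gamma=e^{-\pi|m|_J^2/2k}$.
\end{proposition}

\begin{proof}
Put $v=-v_m$ and $G(t)=\Pi_JP_{tv}\Pi_{J'}$. Since $e_m=W_mP_v$, Proposition \ref{prop:W}(1) gives $\Pi_Je_m\Pi_{J'}=W_mG(1)$.

The Hermitian form $-iF(u,\bar u)$ is positive definite on vectors of $J$-type $(1,0)$ and negative definite on vectors of $J'$-type $(0,1)$. These two $n$-dimensional subspaces of $\CC^{2n}$ are therefore complementary. Write $v=v'+v''$ accordingly. By \eqref{eq:kill} and Lemma \ref{lem:P}(1),
\[
G'(t)=\Pi_J\nabla_{v''}P_{tv}\Pi_{J'}=\Pi_J[\nabla_{v''},P_{tv}]\Pi_{J'}=-2\pi it\,\cF(v'',v)\,G(t).
\]
Hence $G(1)=\gamma\,\Pi_J\Pi_{J'}$ with $\gamma=e^{-\pi i\cF(v'',v)}$.

If $J=J'$, then $v''=\frac12(v+iJv)$, so $\cF(v'',v)=-\frac{ik}2|v|_J^2$ and $\gamma=e^{-\pi k|v|_J^2/2}$. Finally $m\cdot w=-kF(w,v)=k\,g(w,Jv)$ for all $w$, so $|m|_J=k|v|_J$.
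\end{proof}

On a mode of weight $m$, the twist $e^{\Delta_J/k}$ is multiplication by $e^{\pi|m|_J^2/2k}$, which cancels $\gamma$. We obtain, as operators on sections of $\check E_J$,
\begin{equation}\label{eq:key}
\Phi_J(f)=\phi\,W_m=f\,P_{v_m}\qquad\text{for every mode }f=\phi(x)e_m.
\end{equation}

\section{The mirror B-brane via magnetic translations}\label{sec:brane}

In this section, we describe the Dolbeault operator of $\check E_J$, a frame of $\End\check E_J$, and the transition maps.

\subsection{The Dolbeault operator}
\quad\par

The vector fields $Z_j$ on $X_U$ and $\check Z_j$ on $\check X_U$ have the common lift
\[
\widetilde Z_j=\frac\partial{\partial x_j}+b_j(x)+ik\frac\partial{\partial\check y_j}
\]
to $M$. Put $D_j=\nabla_{\widetilde Z_j}$.

\begin{proposition}\label{prop:D}
The operator $D_j$ commutes with every $P_v$, and it restricts to $\check\nabla_{\check Z_j}$ on $\Gamma(\check X_U,\check E_J)$. Moreover $[D_j,D_l]=0$, so $\dbar^2=0$ on $\check E_J$.
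\end{proposition}

\begin{proof}
Let $v\in\CC^{2n}$. The field $\widetilde Z_j$ lies in the kernel of $\Omega_X$, and the forms $d\check z_l$ vanish on $v$ and on all $\widetilde Z_j$. So the second expression in \eqref{eq:curv} gives
\[
\cF(\widetilde Z_j,v)=0,\qquad\cF(\widetilde Z_j,\widetilde Z_l)=0.
\]
Also $[\widetilde Z_j,v]=0$. Hence $D_j$ commutes with $\nabla_v$ by \eqref{eq:comm}, and with $P_v$ for real $v$ by Lemma \ref{lem:P}(1). In particular $D_j$ preserves $\Gamma(\check X_U,\check E_J)$. As $b_j$ is constant on each fiber, \eqref{eq:kill} gives $\Pi_J\nabla_{b_j}\Pi_J=0$. For a section $s$ of $\check E_J$ we conclude that
\[
\check\nabla_{\check Z_j}s=\Pi_J(D_j-\nabla_{b_j})s=D_js.
\]
Finally, $[Z_j,Z_l]$ is vertical and of type $(0,1)$ for $I$, so it vanishes. Then $[\widetilde Z_j,\widetilde Z_l]=0$, and $[D_j,D_l]=0$ by \eqref{eq:comm}.
\end{proof}

\subsection{The endomorphism bundle and the transition maps}
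\quad\par

Fix a set $R\subset\Z^{2n}$ of representatives of $\Z^{2n}/kH\Z^{2n}$.

\begin{proposition}\label{prop:frame}
The sections $W_a$, $a\in R$, form a frame of $\End\check E_J$ over $\check X_U$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:W}(2) gives $W_mW_aW_m^{-1}=e^{-2\pi i\,m\cdot v_a}W_a$. The characters $m\mapsto e^{-2\pi i\,m\cdot v_a}$ of $\Z^{2n}$ are distinct for distinct $a\in R$. So at each point the $W_a$ are nonzero joint eigenvectors with distinct characters, and are linearly independent. Their number is $\det(kH)$, which is the rank of $\End\check E_J$.
\end{proof}

\begin{proposition}\label{prop:BKS}
The map $\BKS_{J,J'}$ is a bundle isomorphism and intertwines every $W_m$.
\end{proposition}

\begin{proof}
It intertwines $W_m$ by Proposition \ref{prop:W}(1). Its kernel at a point of $\check X_U$ is then invariant under all endomorphisms of the fiber of $\check E_{J'}$, by Proposition \ref{prop:frame}. As the ranks agree, the map is either invertible or zero at that point.

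Suppose it is zero, and take nonzero vectors $s$ and $s'$ in the fibers of $\check E_J$ and $\check E_{J'}$. Proposition \ref{prop:gauss} gives $\langle e_ms',s\rangle_{L^2}=0$ for all $m$, so the pointwise Hermitian product of $s'$ and $s$ vanishes on the torus. This is impossible, since a nonzero holomorphic section is nonvanishing on a dense open set.
\end{proof}

\section{The mirror theorem}\label{sec:mirror}

We can now prove the theorem of Chan--Leung--Li--Suen--Yau, including the existence of the map.

\begin{theorem}\label{thm:main}
Under Assumption \ref{setup}, for every $k\in\Z_{>0}$ the local mirror transforms of Definition \ref{def:Phi} exist and glue to an isomorphism
\[
\Phi_U:\big(\Omega^{0,*}(X_U),\star,\dbar\big)\to\big(\Omega^{0,*}(\check X_U,\End\check E),\circ,\dbar\big),\qquad U\subset B\text{ open},
\]
of sheaves of differential graded algebras on $B$. It induces an isomorphism of graded algebras
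\[
(H^*(X,\mathcal O_X),\star)\cong(H^*(\check X,\End\check E),\circ).
\]
\end{theorem}

Subsection \ref{sub:local} treats one chart $U$ and one polarization $J$, and Subsection \ref{sub:global} passes to $B$.

\subsection{The local mirror isomorphism}\label{sub:local}
\quad\par

\begin{proposition}\label{prop:bij}
The map $\Phi_J$ extends from finite sums of modes to an isomorphism of Fr\'echet spaces $\mathcal C^\infty(X_U)\to\Gamma(\check X_U,\End\check E_J)$.
\end{proposition}

\begin{proof}
Every $m\in\Z^{2n}$ is uniquely $a+kH\lambda$ with $a\in R$ and $\lambda\in\Z^{2n}$. For a finite sum of modes $f$, formula \eqref{eq:key} and Proposition \ref{prop:W}(3) give
\[
\Phi_J(f)=\sum_{a\in R}\Big(\sum_{\lambda\in\Z^{2n}}\varepsilon_{a,\lambda}\,c(x)^\lambda\,\widehat f_{a+kH\lambda}(x)\,e^{-2\pi i\,\lambda\cdot\check y}\Big)W_a.
\]
The right-hand side is the composite of four maps
\[
\mathcal C^\infty(X_U)\to\mathcal S(U)^R\to\mathcal S(U)^R\to\mathcal C^\infty(\check X_U)^R\to\Gamma(\check X_U,\End\check E_J),
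\]
and each is a topological isomorphism.
\begin{enumerate}
\item The first sends $f$ to the families $(\widehat f_{a+kH\lambda})_\lambda$. It is an isomorphism because the weights $1+|a+kH\lambda|$ and $1+|\lambda|$ are comparable.
\item The second multiplies by $\varepsilon_{a,\lambda}c^\lambda$. Since $|c_j|=1$, we have $\partial^\mu c^{\pm\lambda}=O((1+|\lambda|)^{|\mu|})$ on compact sets. So this map and its inverse are continuous.
\item The third sums Fourier series in the variable $-\check y$.
\item The fourth is given by the frame of Proposition \ref{prop:frame}.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:dga}
The map $\Phi_J:\Omega^{0,*}(X_U)\to\Omega^{0,*}(\check X_U,\End\check E_J)$ is an isomorphism of differential graded algebras.
\end{proposition}

\begin{proof}
It preserves degrees and the unit, and it is bijective by Proposition \ref{prop:bij}. In view of \eqref{eq:dbarA} and \eqref{eq:dbarB}, it remains to show that
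\[
\Phi_J(f\star f')=\Phi_J(f)\Phi_J(f'),\qquad[\check\nabla_{\check Z_j},\Phi_J(f)]=\Phi_J(Z_jf)
\]
for functions $f,f'$. By continuity we may assume that they are modes. The first identity is then Proposition \ref{prop:W}(2), by \eqref{eq:star} and \eqref{eq:key}. For the second, let $f$ have weight $m$. Then $Z_jf$ is also a mode of weight $m$, so Proposition \ref{prop:D} and \eqref{eq:key} give
\[
[\check\nabla_{\check Z_j},\Phi_J(f)]=[D_j,fP_{v_m}]=(Z_jf)P_{v_m}=\Phi_J(Z_jf).
\]
The associativity of $\star$ and its Leibniz rule were not used; they follow from those of the target.
\end{proof}

\subsection{Proof of the mirror theorem}\label{sub:global}
\quad\par

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cover $B$ by charts, each with a polarization. Over a connected component of an overlap, we can express both local constructions in one chart, where they correspond to two polarizations $J$ and $J'$. By Proposition \ref{prop:BKS} and \eqref{eq:key},
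\[
\BKS_{J,J'}\circ\,\Phi_{J'}(\alpha)\circ\BKS_{J,J'}^{-1}=\Phi_J(\alpha)
\]
when $\alpha$ is a mode. By continuity this holds for all functions, and hence for all $(0,*)$-forms.

Conjugation by $\BKS_{J,J'}$ is therefore $\Phi_J\circ\Phi_{J'}^{-1}$. It follows that these conjugations satisfy the cocycle condition and, by Proposition \ref{prop:dga}, commute with $\dbar$. So $\End\check E$ is a well-defined holomorphic bundle of algebras, and the maps $\Phi_J$ glue to a morphism $\Phi$ of sheaves on $B$. By Proposition \ref{prop:dga}, $\Phi$ is an isomorphism of differential graded algebras over every chart, hence over every open subset of $B$. Taking the cohomology of global sections and applying Dolbeault's theorem gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} M. Aldi and E. Zaslow, \emph{Coisotropic branes, noncommutativity, and the mirror correspondence}, J. High Energy Phys. (2005), no. 6, 019.

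\bibitem{And} J. E. Andersen, \emph{Deformation quantization and geometric quantization of abelian moduli spaces}, Comm. Math. Phys. \textbf{255} (2005), 727--745.

\bibitem{BMN} T. Baier, J. M. Mour\~ao, and J. P. Nunes, \emph{Quantization of abelian varieties: distributional sections and the transition from K\"ahler to real polarizations}, J. Funct. Anal. \textbf{258} (2010), 3388--3412.

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{CG} G. R. Cavalcanti and M. Gualtieri, \emph{Generalized complex geometry and T-duality}, A celebration of the mathematical legacy of Raoul Bott, CRM Proc. Lecture Notes, vol. 50, Amer. Math. Soc., 2010, 341--365.

\bibitem{CLLSY} K. Chan, N. C. Leung, Q. Li, Y.-H. Suen, and Y. Yau, \emph{Brane quantization and SYZ mirror symmetry}, preprint arXiv:2604.26292 (2026).

\bibitem{CLZ} K.-L. Chan, N. C. Leung, and Y. Zhang, \emph{SYZ transformation for coisotropic A-branes}, Adv. Theor. Math. Phys. \textbf{22} (2018).

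\bibitem{GMP} S. M. Girvin, A. H. MacDonald, and P. M. Platzman, \emph{Magneto-roton theory of collective excitations in the fractional quantum Hall effect}, Phys. Rev. B \textbf{33} (1986), 2481--2494.

\bibitem{GW} S. Gukov and E. Witten, \emph{Branes and quantization}, Adv. Theor. Math. Phys. \textbf{13} (2009), 1445--1518.

\bibitem{HS} R. H{\o}egh-Krohn and T. Skjelbred, \emph{Classification of $C^*$-algebras admitting ergodic actions of the two-dimensional torus}, J. Reine Angew. Math. \textbf{328} (1981), 1--8.

\bibitem{Kap} A. Kapustin, \emph{A-branes and noncommutative geometry}, preprint arXiv:hep-th/0502212 (2005).

\bibitem{KO} A. Kapustin and D. Orlov, \emph{Remarks on A-branes, mirror symmetry, and the Fukaya category}, J. Geom. Phys. \textbf{48} (2003), 84--99.

\bibitem{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures, III. Stability theorems for complex structures}, Ann. of Math. (2) \textbf{71} (1960), 43--76.

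\bibitem{Mum} D. Mumford, \emph{On the equations defining abelian varieties. I}, Invent. Math. \textbf{1} (1966), 287--354.

\bibitem{SYZ} A. Strominger, S.-T. Yau, and E. Zaslow, \emph{Mirror symmetry is T-duality}, Nuclear Phys. B \textbf{479} (1996), 243--259.

\bibitem{SY} Y.-H. Suen and Y. Yau, \emph{Brane quantization of $A_n$-resolutions}, preprint arXiv:2606.24249 (2026).

\bibitem{Tuy} G. M. Tuynman, \emph{Quantization: towards a comparison between methods}, J. Math. Phys. \textbf{28} (1987), 2829--2840.

\bibitem{Zak} J. Zak, \emph{Magnetic translation group}, Phys. Rev. \textbf{134} (1964), A1602--A1606.

\end{thebibliography}

\end{document}
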